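\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CO}{{\mathcal O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Unirational $K3$ surfaces of Artin invariant ten]
{Unirational $K3$ surfaces of Artin invariant ten and isotrivial fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Artin's unirationality conjecture for the supersingular $K3$ surfaces of Artin invariant $10$ which carry an isotrivial elliptic fibration. We also determine the odd characteristics $p$ in which such surfaces exist. They depend on exactly five moduli if $p \equiv 2 \bmod 3$, on at least five if $p=3$, and there are none if $p \equiv 1 \bmod 3$. The proofs combine the crystalline Torelli theorem with a recent result of Zou in Artin invariant $9$. For the general surface of Artin invariant $10$ the conjecture remains open.
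\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
In characteristic $0$, a rational curve on a $K3$ surface cannot move. In characteristic $p$ it can, and the surface may even be unirational. Shioda \cite{Sh1} showed that a unirational $K3$ surface is supersingular.\footnote{A $K3$ surface over an algebraically closed field is supersingular if its Picard number is $22$.} The converse is a conjecture of Artin \cite{Ar}, Rudakov, Shafarevich, and Shioda.

Supersingular $K3$ surfaces depend on nine moduli, and the conjecture is now known on a closed stratum of dimension eight. In this paper, we construct five-dimensional families of unirational surfaces in the complement of that stratum.

\subsection{The Artin invariant}
The N\'eron--Severi lattice $N$ of a supersingular $K3$ surface $X$ satisfies
\[ N^\vee/N \simeq (\BZ/p\BZ)^{2\sigma}, \quad 1 \leq \sigma \leq 10. \]
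The integer $\sigma = \sigma(X)$ is the \emph{Artin invariant}. Surfaces with a given value of $\sigma$ depend on $\sigma - 1$ moduli; see \cite{Ar, Og1, Og2}.

Rudakov and Shafarevich \cite{RS1} proved the conjecture for $p=2$, so we assume from now on that $p$ is odd. Unirationality was established for $\sigma \leq 2$ by Shioda \cite{Sh2}, for $p=3$ and $\sigma \leq 6$ in \cite{RS2}, and for $p=5$ and $\sigma \leq 3$ by Pho and Shimada \cite{PS}. Further families were found by Katsura and Sch\"utt \cite{KS}.

Liedtke \cite{Li} proposed to treat all cases by relating an elliptic $K3$ surface to its Jacobian through a purely inseparable isogeny. His argument requires purely inseparable multisections. Bragg and Lieblich \cite{BL2} showed for $p \geq 5$ that a very general supersingular $K3$ surface has none. Recently, Zou proved the following.

\begin{thm}[{\cite[Theorem A]{Zou}}] \label{zou}
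Every supersingular $K3$ surface of Artin invariant $\sigma \leq 9$ is unirational.
\end{thm}

This leaves the open stratum $\sigma = 10$.\footnote{The paper \cite{Zou} also contains a statement about $\sigma=10$, its Theorem B, which we do not use.} Goto \cite{Go} found weighted Delsarte surfaces in this stratum. They are dominated by Fermat surfaces, whose unirationality is governed by \cite{SK}, and they have no moduli. We know of no earlier positive-dimensional family of unirational surfaces with $\sigma=10$ in odd characteristic.

\subsection{Isotrivial fibrations}
An \emph{elliptic fibration} on $X$ is a morphism to $\BP^1$ whose generic fiber is a smooth curve of genus $1$. It is \emph{Jacobian} if it comes with a section, and \emph{isotrivial} if its $j$-invariant is constant.

\begin{thm} \label{main1}
Let $X$ be a supersingular $K3$ surface of Artin invariant $10$. If $X$ admits an isotrivial elliptic fibration, then $X$ is unirational.
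\end{thm}

Most of our work goes into finding the surfaces to which Theorem~\ref{main1} applies. We call a family of polarized $K3$ surfaces over an $\overline{\BF}_p$-variety $B$ \emph{effective} if the moduli map of $B$ is quasi-finite. Its dimension is $\dim B$.

\begin{thm} \label{main2}
Consider the supersingular $K3$ surfaces of Artin invariant $10$ which admit an isotrivial elliptic fibration.
\begin{enumerate}
\item[(i)] If $p \equiv 2 \bmod 3$, the largest dimension of an effective family whose geometric fibers are such surfaces is $5$.
\item[(ii)] If $p = 3$, there is such a family of dimension at least $5$.
\item[(iii)] If $p \equiv 1 \bmod 3$, there are no such surfaces.
\end{enumerate}
\end{thm}

\begin{cor}
In every odd characteristic $p \not\equiv 1 \bmod 3$, there is an effective five-dimensional family of unirational $K3$ surfaces of Artin invariant~$10$.
\end{cor}

Two concrete instances come from the Jacobian $K3$ surfaces
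\begin{align}
y^2 &= x^3 + t^{10} + t, && p \equiv 2, 5 \bmod 9, \label{ex1} \\
y^2 &= x^3 + t^7 x + t, && p = 3. \label{ex2}
\end{align}
For either surface, every nonzero element of the Tate--Shafarevich group defines a unirational $K3$ surface of Artin invariant $10$; see Section~\ref{sec:ex}.

Our results do not settle the conjecture. They leave open the general surface with $\sigma=10$ in every odd characteristic, and they give no new case when $p \equiv 1 \bmod 3$.

\subsection{Periods}
Let $p \geq 5$. Ogus \cite{Og1, Og2} classified the surfaces of Artin invariant $9$ by eight constants $a_1, \ldots, a_8$, which are well defined up to roots of unity. We recall them in Section~\ref{sec:ogus}. Parts (i) and (iii) of Theorem~\ref{main2} rest on the following criterion.

\begin{thm} \label{main3}
Let $J$ be a supersingular $K3$ surface of Artin invariant $9$ in characteristic $p \geq 5$. Then $J$ admits an isotrivial Jacobian elliptic fibration if and only if
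\begin{equation} \label{crit}
p \equiv 2 \bmod 3 \quad \text{and} \quad a_1 = a_3 = a_5 = a_7 = 0.
\end{equation}
\end{thm}

\subsection{Idea of proofs}
An elliptic fibration on a surface $X$ with $\sigma=10$ has no section. Its Jacobian $J$ has $\sigma = 9$, and multiplication by $p$ along the fibers gives a dominant map
\[ X \dashrightarrow J. \]
This map points in the wrong direction for deducing anything from Theorem~\ref{zou}. However, if the fibers are supersingular elliptic curves, then the map is purely inseparable and can be reversed up to Frobenius. Thus the strategy of \cite{Li} works for these fibrations.

It remains to produce such fibrations while keeping the Artin invariant maximal. For $p \geq 5$, we write down an isometry of order $3$ of the lattice with $\sigma = 9$ and realize it on a four-dimensional family by the Torelli theorem. For $p=3$, we deform the surface \eqref{ex2} and bound the codimension of the supersingular locus. In both cases, the Brauer group of $J$ supplies the fifth parameter.

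\subsection{Conventions}
All $K3$ surfaces are defined over algebraically closed fields of odd characteristic $p$, usually denoted by $k$. We write $U$ for the hyperbolic plane, and $M(n)$ for the lattice $M$ with its form multiplied by $n$. Cohomology with coefficients in $\mu_p$ is taken in the flat topology.

\section{Elliptic fibrations and torsors}
We compare an elliptic supersingular $K3$ surface with its Jacobian: first the Artin invariants, then the numbers of moduli, and finally the function fields.

\subsection{Jacobians}
Let $\pi: X \to \BP^1$ be an elliptic fibration on a $K3$ surface, with generic fiber $X_\eta$ over $F = k(\BP^1)$. Let $E = \Pic^0(X_\eta)$, and let $J \to \BP^1$ be the relatively minimal model of $E$. We use the following standard facts; see \cite[Chapter V]{CD}, \cite[Chapter 11]{Huy}, and \cite[Section 3]{Ta}.
\begin{enumerate}
\item[(a)] The fibration $\pi$ has no multiple fibers, and $X$ and $J$ are isomorphic \'etale locally on $\BP^1$. The surface $J$ is a $K3$ surface.
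\item[(b)] Conversely, let $J$ be a Jacobian elliptic $K3$ surface. The $E$-torsors which are trivial \'etale locally on $\BP^1$ form the Tate--Shafarevich group, which is naturally isomorphic to $\Br(J)$. The relatively minimal model $J_\alpha$ of the torsor $\alpha \in \Br(J)$ is an elliptic $K3$ surface with Jacobian $J$. It has a section if and only if $\alpha=0$.
\end{enumerate}

The next statement is well known. We include a proof since we use it in both directions.

\begin{prop} \label{jac}
The surface $X$ is supersingular if and only if $J$ is. In this case $\sigma(J) \leq 9$. If moreover $\pi$ has no section, then $X_\eta$ carries a divisor of degree $p$, and
\[ \sigma(X) = \sigma(J)+1. \]
\end{prop}

\begin{proof}
Let $f \in \NS(X)$ be the fiber class, which is primitive and isotropic. Write $f \cdot \NS(X) = n\BZ$ with $n>0$, and set $L(X) = f^\perp/\BZ f$. Then
\begin{equation} \label{disc}
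|\disc \NS(X)| = n^2\, |\disc L(X)|.
\end{equation}
Since $\Br(F)=0$, restriction to $X_\eta$ gives an exact sequence
\[ 0 \to R \to L(X) \to E(F) \to 0, \]
where $R$ is the root lattice spanned by the fiber components. The form on $R^\perp \otimes \BQ \simeq E(F) \otimes \BQ$ is the negative of the N\'eron--Tate pairing \cite{Hr}. Hence
\[ |\disc L(X)| = \frac{|\disc R| \cdot \disc\big(E(F)/E(F)_{\mathrm{tors}}\big)}{|E(F)_{\mathrm{tors}}|^2}. \]
By (a), the lattice $R$ is the same for $X$ and for $J$. So $L(X)$ and $L(J)$ have the same rank and discriminant, which proves the first claim.

Assume that both surfaces are supersingular. We have $\NS(J) = U \oplus L(J)$. If $\sigma(J)=10$, then $L(J)(1/p)$ is an even unimodular definite lattice of rank $20$, and no such lattice exists. Finally, the class $f/n$ has order $n$ in $\NS(X)^\vee/\NS(X)$, so $n$ divides $p$. If $\pi$ has no section then $n \neq 1$ by Riemann--Roch on $X_\eta$. Hence $n=p$, and we conclude by \eqref{disc}.
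\end{proof}

In particular, $\Br(J)$ is killed by $p$ when $J$ is supersingular. Moreover, the elliptic $K3$ surfaces with $\sigma=10$ are exactly the surfaces $J_\alpha$ with $\sigma(J)=9$ and $\alpha \neq 0$.

\subsection{Number of moduli}
The Picard scheme of a $K3$ surface is unramified, and so is the scheme of isomorphisms between two $K3$ surfaces. Hence line bundles, elliptic fibrations, sections, and isomorphisms descend to every algebraically closed field over which the surfaces are defined.

Let $X$ be a $K3$ surface over $k$, and choose a primitive polarization. This gives a point of a Deligne--Mumford moduli stack of finite type over $\overline{\BF}_p$; see \cite{Ri}. Lift it to a point $s \in S(k)$ of an \'etale chart, and let $k_X \subset k$ be the algebraic closure of the residue field of $s$. Since the chart is \'etale, the surface $X$ descends to an algebraically closed subfield $k' \subset k$ if and only if $k_X \subset k'$. We set
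\[ \mathrm{mod}(X) = \trdeg(k_X/\BF_p). \]
The geometric generic fiber of an effective family of dimension $d$ has $\mathrm{mod} = d$. There is the following converse.

\begin{lem} \label{spread}
Let $X$ be a supersingular $K3$ surface with $\sigma=10$ and with an isotrivial elliptic fibration. Then there is an effective family of dimension $\mathrm{mod}(X)$ all of whose geometric fibers have these properties.
\end{lem}

\begin{proof}
Take the family over the closure of $s$ in $S$. Supersingularity is a closed condition, and $\sigma=10$ is an open condition among supersingular surfaces \cite[Section 7]{Ar}. After a generically finite base change, the fibration and its constant $j$-invariant are defined over the function field of the base. They extend over a dense open subset.
\end{proof}

\begin{prop} \label{moduli}
Let $J$ be a supersingular Jacobian elliptic $K3$ surface.
\begin{enumerate}
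\item[(i)] We have $\mathrm{mod}(J_\alpha) \leq \mathrm{mod}(J)+1$ for all $\alpha \in \Br(J)$.
\item[(ii)] Over a suitable algebraically closed field, equality holds for some $\alpha \neq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
We view $J$ and its fibration as defined over $k_0 = k_J$. By a theorem of Artin \cite{Ar}, proved in \cite[Section 2]{BL1}, there is a smooth one-dimensional group scheme $G$ over $k_0$ with
\[ G(k) = H^2(J_k, \mu_p) \]
for all algebraically closed $k \supset k_0$. Since $\Br(J_k)$ is killed by $p$, the Kummer sequence reads
\begin{equation} \label{kummer}
0 \to \NS(J)/p \to G(k) \to \Br(J_k) \to 0.
\end{equation}
A point of $G(k)$ is defined over an extension of $k_0$ of transcendence degree at most $1$. This proves (i).

For (ii), let $k$ be algebraically closed of transcendence degree $1$ over $k_0$. Choose a point of $G(k) \setminus G(k_0)$, and let $\alpha$ be its image. The first term of \eqref{kummer} does not depend on $k$, so $\alpha$ does not come from $\Br(J_{k_0})$. In particular $\alpha \neq 0$.

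Let $X = J_\alpha$. The fibration on $X$ descends to $k_X$, and hence so does its Jacobian. Therefore $k_0 \subset k_X$. If $k_X = k_0$, then $X$, its fibration, and the identification of its Jacobian with $J$ all descend to $k_0$. Then $\alpha$ comes from $\Br(J_{k_0})$, a contradiction. So $k_X=k$.
\end{proof}

\subsection{Inseparable isogenies}
We now turn to isotrivial fibrations.

\begin{lem} \label{jzero}
An isotrivial Jacobian elliptic fibration on a supersingular $K3$ surface $J$ with $\sigma(J)=9$ has $j$-invariant $0$.
\end{lem}

\begin{proof}
Suppose $j \neq 0$. If $j \neq 1728$, then $E$ is a quadratic twist of a constant curve, and all singular fibers have type $\mathrm{I}_0^*$. If $j=1728$, then $p \geq 5$ and the singular fibers have type $\mathrm{III}$, $\mathrm{I}_0^*$, or $\mathrm{III}^*$. These three types have Euler numbers $3, 6, 9$ and root lattices $A_1, D_4, E_7$. There is no wild ramification, so the Euler numbers add up to $24$. Hence $R$ has rank at least $8$, and its discriminant is a power of $2$.

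It follows that $(U \oplus R) \otimes \BZ_p$ is a unimodular summand of $\NS(J) \otimes \BZ_p$ of rank at least $10$. This gives $2\sigma(J) \leq 12$, a contradiction.
\end{proof}

\begin{prop} \label{unirat}
Let $X$ be a supersingular $K3$ surface with $\sigma(X)=10$. If $X$ has an elliptic fibration for which $E$ is a supersingular elliptic curve, then $X$ is unirational.
\end{prop}

\begin{proof}
By Proposition~\ref{jac}, there is a divisor $D$ of degree $p$ on $X_\eta$. Consider the morphism
\[ \psi: X_\eta \to E, \quad x \mapsto \CO(px-D). \]
Over $\overline{F}$, it is multiplication by $p$ followed by a translation. Since $E$ is supersingular, the morphism $\psi$ is radicial of degree $p^2$. So the extension of function fields $k(J) \subset k(X)$ is purely inseparable of degree $p^2$.

We have $\sigma(J)=9$, and Theorem~\ref{zou} gives an embedding $k(J) \subset k(u,v)$ into a rational function field. As $k$ is perfect, we obtain
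\[ k(X) \subset k(J)^{1/p^2} \subset k\big(u^{1/p^2}, v^{1/p^2}\big). \qedhere \]
\end{proof}

\section{Period calculations}
In this section we assume $p \geq 5$. We prove Theorem~\ref{main3}, and deduce Theorems~\ref{main1} and~\ref{main2} in these characteristics.

\subsection{The crystalline Torelli theorem} \label{sec:ogus}
Let $N$ be an even lattice of signature $(1,21)$ with $N^\vee/N \simeq (\BZ/p\BZ)^{18}$. The $\BF_p$-vector space
\[ V = pN^\vee/pN \]
has dimension $18$, and the form of $N$ divided by $p$ induces a nondegenerate form on it. Let $\varphi = \mathrm{id} \otimes \mathrm{Frob}$ act on $V_k = V \otimes k$. A totally isotropic subspace $K \subset V_k$ of dimension $9$ is \emph{strictly characteristic} if
\[ \dim (K + \varphi K) = 10, \qquad \sum_{i \geq 0} \varphi^i K = V_k. \]
A supersingular $K3$ surface $J$ with $\NS(J) = N$ determines such a subspace, its \emph{period}. The period is preserved by automorphisms and is compatible with extension of $k$. We need the following results of Ogus; see \cite[Theorems 3.20 and 3.21]{Og1} and \cite[Theorems I--III]{Og2}.

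\begin{enumerate}
\item[(a)] \textit{Normal form.} The subspace $\ell = K \cap \varphi K \cap \cdots \cap \varphi^8 K$ is a line, and $K = \sum_{i=0}^8 \varphi^{-i}\ell$. If $v_1$ spans $\ell$, then the vectors $v_i = \varphi^{i-1}v_1$ for $1 \leq i \leq 18$ form a basis of $V_k$, and $v_i \cdot v_j=0$ for $|i-j| \leq 8$. One can scale $v_1$ so that $v_1 \cdot v_{10}=1$, uniquely up to a $(p^9+1)$-st root of unity. We then set
\[ a_i = v_1 \cdot v_{10+i}, \quad 1 \leq i \leq 8. \]

\item[(b)] \textit{Classification.} The constants $a_i$ determine the pair $(V,K)$ up to isomorphism, and this pair determines $J$ up to isomorphism. Every $(a_1, \ldots, a_8) \in k^8$ comes from a surface over $k$.

\item[(c)] \textit{Surjectivity.} For every $N$ and $K$ as above, there is a $K3$ surface $J$ and an isometry $N \simeq \NS(J)$ which carries $K$ to the period of $J$.

\item[(d)] \textit{Automorphisms.} An isometry of $\NS(J)$ preserving the period and the ample cone is induced by a unique automorphism of $J$.
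\end{enumerate}
By (b), the field $k_J$ is the algebraic closure of $\BF_p(a_1, \ldots, a_8)$ in $k$.

\subsection{Symmetries of order three}
The relation between the constants $a_i$ and the symmetries of the period was studied by Nygaard \cite{Ny} and Jang \cite{Ja}. We need the following case.

\begin{lem} \label{sym}
Condition \eqref{crit} holds if and only if $K$ is preserved by an isometry $\gamma$ of $V$ with $\gamma^2+\gamma+1=0$.
\end{lem}

\begin{proof}
Such an isometry commutes with $\varphi$, and so preserves $\ell$. Hence $\gamma v_1 = \omega v_1$ for a primitive cube root of unity $\omega$, and $\gamma v_i = \omega^{p^{i-1}}v_i$. The relation $v_1 \cdot v_{10}=1$ gives $\omega^{1+p^9}=1$, that is, $p \equiv 2 \bmod 3$. For odd $i$ we then find
\[ a_i = \omega^{1+p^{9+i}}a_i = \omega^2 a_i, \]
so that $a_i=0$.

Conversely, assume \eqref{crit}, and set
\[ V^+ = \langle v_1, v_3, \ldots, v_{17} \rangle, \qquad V^- = \langle v_2, v_4, \ldots, v_{18} \rangle. \]
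For $i \leq j$ we have $v_i \cdot v_j = (v_1 \cdot v_{1+j-i})^{p^{i-1}}$. So both subspaces are totally isotropic, and clearly $\varphi V^+ = V^-$.

The maximal isotropic subspace $\varphi V^-$ contains $P = \langle v_3, v_5, \ldots, v_{17} \rangle$. Exactly two maximal isotropic subspaces contain $P$, namely $V^+$ and $P + (P^\perp \cap V^-)$. The second one meets $V^-$ nontrivially, whereas
\[ \varphi V^- \cap V^- = \varphi(V^- \cap V^+) = 0. \]
Hence $\varphi V^- = V^+$.

Let $\gamma$ act by $\omega$ on $V^+$ and by $\omega^{-1}$ on $V^-$. This is an isometry with $\gamma^2+\gamma+1=0$. Since $\omega^p = \omega^{-1}$, it commutes with $\varphi$ and is therefore defined over $\BF_p$. It preserves $\ell$, and hence also $K$.
\end{proof}

\subsection{A lattice}
Assume $p \equiv 2 \bmod 3$. The elliptic curve $y^2=x^3+1$ over $\overline{\BF}_p$ is supersingular. Its endomorphism ring $Q$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$, and contains a primitive cube root of unity $\omega$. With the form
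\[ (u,u') = \mathrm{trd}(u\overline{u'}), \]
the order $Q$ is an even positive definite lattice of rank $4$ with discriminant group $(\BZ/p\BZ)^2$. Its vectors of square $2$ are its six units. They span the root lattice $A_2 = \BZ[\omega]$.

Taking $E_8$ positive definite, we set
\[ M = Q \oplus E_8(p) \oplus E_8(p), \qquad N = U \oplus M(-1). \]
Then $N$ is a lattice as in Section~\ref{sec:ogus}. The only vectors of square $2$ in $M$ are the roots of $A_2$. Let $r$ be one of them, let $e,f$ be a basis of $U$ with $e^2=f^2=0$ and $e \cdot f=1$, and set
\[ h = 3e+4f+r \in N, \qquad h^2=22. \]

\begin{lem} \label{isom}
There is an isometry $g$ of $N$ of order $3$ and trace $-5$ which fixes $e$, $f$, and $h$, and which satisfies $g^2+g+1=0$ on $V$.
\end{lem}

\begin{proof}
The lattice $E_8$ has an isometry of order $3$ without nonzero fixed vectors. Together with left multiplication by $\omega$ on $Q$, this gives an isometry $\gamma$ of $M$ with $\gamma^2+\gamma+1=0$. On $A_2$ it agrees with an element $w$ of the Weyl group of $A_2$. Set $g = \mathrm{id}_U \oplus w^{-1}\gamma$.

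Then $g$ is the identity on $U \oplus A_2(-1)$, and equals $\gamma$ on the orthogonal complement, which has rank $18$. So its trace is $4-9=-5$. Since $w$ acts trivially on the discriminant group, $g$ acts on $V$ as $\gamma$ does.
\end{proof}

\begin{lem} \label{chamber}
Let $\delta \in N$ with $\delta^2=-2$. Then $h \cdot \delta \neq 0$. If $f \cdot \delta>0$, then $h \cdot \delta>0$.
\end{lem}

\begin{proof}
Write $\delta = me+nf+u$ with $u \in M$. Then
\[ f \cdot \delta = m, \qquad 2mn-(u,u)=-2, \qquad h \cdot \delta = 4m+3n-(u,r). \]
If $m=0$, then $u$ is a root of $A_2$. So $(u,r) \in \{\pm 1, \pm 2\}$, and $h \cdot \delta$ is not divisible by $3$. If $m \geq 1$, we eliminate $n$ and obtain
\[ h \cdot \delta = \frac{11m}{3} - \frac{3}{m} + \frac{3}{2m}\Big(u-\frac{m}{3}r,\, u-\frac{m}{3}r\Big) > 0. \]
The case $m \leq -1$ follows by changing the sign of $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
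Suppose first that $J$ has an isotrivial Jacobian fibration. By Lemma~\ref{jzero}, it has an equation $y^2=x^3+b(t)$, and hence an automorphism
\[ g(x,y,t) = (\omega x,y,t) \]
of order $3$. Let $T \subset \NS(J)$ be spanned by the zero section and the fiber components. The singular fibers have type $\mathrm{II}$, $\mathrm{IV}$, $\mathrm{I}_0^*$, $\mathrm{IV}^*$, or $\mathrm{II}^*$, so the discriminant of $T$ is prime to $p$. Therefore $V$ is a subquotient of $T^\perp \otimes \BZ_p$. On
\[ T^\perp \otimes \BQ \simeq E(F) \otimes \BQ \]
we have $g^2+g+1=0$, since this relation holds in $\mathrm{End}(E)$. Hence it holds on $V$, and Lemma~\ref{sym} gives \eqref{crit}.

Conversely, assume \eqref{crit}. Write $(V',K')$ for the period of $J$, and let $\gamma$ be the isometry of $V'$ given by Lemma~\ref{sym}. We keep the notation $N$, $V$, $g$ of Lemma~\ref{isom}.

\medskip
\noindent\emph{Step 1.} Since $p \equiv 2 \bmod 3$, we have $\BF_p[\gamma] = \BF_{p^2}$, and the adjoint of $\gamma$ is $\gamma^{-1}=\gamma^p$. So the form on $V'$ is the trace of a nondegenerate Hermitian form of rank $9$ over $\BF_{p^2}$. The same applies to $(V,g)$. Hermitian forms over a finite field are classified by their rank, and we obtain an isometry $(V',\gamma) \simeq (V,g)$.

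Let $K \subset V_k$ be the image of $K'$. It is preserved by $g$. By (b) and (c) of Section~\ref{sec:ogus}, we may identify $\NS(J)$ with $N$ in such a way that the period is~$K$.

\medskip
\noindent\emph{Step 2.} By Lemma~\ref{chamber}, the class $h$ lies in the interior of a Weyl chamber. The Weyl group of $N$ acts trivially on $V$, and $-1$ preserves $K$. After changing the identification by these isometries, we may assume that $h$ is ample. Since $g$ fixes $h$, it preserves the ample cone. By (d), it comes from an automorphism of $J$ of order $3$, which we also denote by $g$.

\medskip
\noindent\emph{Step 3.} We have $h \cdot f=3>0$. If a $(-2)$-curve $C$ had $f \cdot C<0$, then Lemma~\ref{chamber} applied to $-C$ would give $h \cdot C<0$. So the primitive isotropic class $f$ is nef. As $p \geq 5$, it defines an elliptic fibration. The class $e-f$ satisfies
\[ (e-f)^2=-2, \qquad h \cdot (e-f)=1, \qquad f \cdot (e-f)=1. \]
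It is therefore the class of an irreducible curve, and this curve is a section. The automorphism $g$ preserves the fibration and the section.

\medskip
\noindent\emph{Step 4.} The order of $g$ is prime to $p$. So the fixed locus $J^g$ is smooth, and the Lefschetz formula \cite[Theorem 3.2]{DL} gives its Euler number:
\[ \chi(J^g) = 2+\mathrm{tr}(g \,|\, N) = -3. \]
If $g$ acted nontrivially on the base, then $J^g$ would lie in two fibers. It would be a disjoint union of points and smooth curves of genus at most $1$, so that $\chi(J^g) \geq 0$. Hence $g$ acts trivially on the base. It induces an automorphism of order $3$ of the generic fiber which fixes the origin. This forces $j=0$, and the fibration is isotrivial. \qed

\subsection{Proof of Theorems~\ref{main1} and~\ref{main2} for $p \geq 5$}
Let $X$ have $\sigma=10$ and an isotrivial elliptic fibration. Its Jacobian $J$ is isotrivial, and $\sigma(J)=9$ by Proposition~\ref{jac}. Theorem~\ref{main3} gives $p \equiv 2 \bmod 3$, which proves Theorem~\ref{main2}(iii). By Lemma~\ref{jzero} we have $j=0$, so $E$ is supersingular. Theorem~\ref{main1} now follows from Proposition~\ref{unirat}.

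By Theorem~\ref{main3}, the field $k_J$ is algebraic over $\BF_p(a_2,a_4,a_6,a_8)$. Hence $\mathrm{mod}(J) \leq 4$, and $\mathrm{mod}(X) \leq 5$ by Proposition~\ref{moduli}(i). This is the upper bound in Theorem~\ref{main2}(i).

For the lower bound, let $p \equiv 2 \bmod 3$. Choose $J$ with $a_1=a_3=a_5=a_7=0$ and with $a_2,a_4,a_6,a_8$ algebraically independent over $\BF_p$. Then $\mathrm{mod}(J)=4$, and $J$ has an isotrivial Jacobian fibration by Theorem~\ref{main3}. Proposition~\ref{moduli}(ii) gives a class $\alpha \neq 0$ with $\mathrm{mod}(J_\alpha)=5$. The fibration on $J_\alpha$ is isotrivial, and $\sigma(J_\alpha)=10$ by Proposition~\ref{jac}. We conclude by Lemma~\ref{spread}. \qed

\section{Examples and characteristic three}
In characteristic $3$, an elliptic curve with $j=0$ is supersingular. So Theorem~\ref{main1} for $p=3$ follows from Proposition~\ref{jac}, Lemma~\ref{jzero}, and Proposition~\ref{unirat}. It remains to treat the two examples of the introduction and to prove Theorem~\ref{main2}(ii).

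Recall from \cite{Ar} that a $K3$ surface whose formal Brauer group has finite height $\mathsf{h}$ has Picard number at most $22-2\mathsf{h}$. Moreover, an elliptic $K3$ surface of infinite height is supersingular.

\subsection{Two examples} \label{sec:ex}
The following argument is standard; compare \cite{Ny, Ja}.

\begin{lem} \label{cm}
Let $J$ be a Jacobian elliptic $K3$ surface with an automorphism $g$ of order $n$ prime to $p$. Assume that $g$ acts on $H^0(J,\Omega^2_J)$ by a primitive $n$-th root of unity, and that $p$ has order $18$ modulo $n$. Then $J$ is supersingular and $\sigma(J)=9$.
\end{lem}

\begin{proof}
By Serre duality, $g$ acts on $H^2(J,\CO_J)$ by a primitive $n$-th root of unity. Let $W = W(k)$ be the ring of Witt vectors. If the height $\mathsf{h}$ is finite, then $H^2(J,W\CO_J)$ is a free $W$-module of rank $\mathsf{h} \leq 10$ which surjects onto $H^2(J,\CO_J)$. The action of $g$ commutes with the semilinear Frobenius, which is injective. So the set of eigenvalues of $g$ is stable under $\zeta \mapsto \zeta^p$ and contains a primitive $n$-th root of unity. This gives $\mathsf{h} \geq 18$, a contradiction. Hence $J$ is supersingular.

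With $N = \NS(J)$, we have
\[ N \otimes W \subset H^2_{\mathrm{cris}}(J/W) \subset N^\vee \otimes W, \]
and $N$ maps to zero in the quotient $H^2(J,\CO_J)$ of $H^2_{\mathrm{cris}}(J/W)$. So $H^2(J,\CO_J)$ is a subquotient of $(N^\vee/N) \otimes k$. It follows that $g$, acting on the $\BF_p$-vector space $N^\vee/N$, has an eigenvalue of degree $18$ over $\BF_p$. Hence $\sigma(J) \geq 9$, and equality holds by Proposition~\ref{jac}.
\end{proof}

The Weierstra{\ss} models \eqref{ex1} and \eqref{ex2} each have a single singular point. It lies over $t=\infty$ and has type $A_2$ and $A_1$ respectively. So both equations define $K3$ surfaces. They carry the automorphisms
\[ (x,y,t) \mapsto (\zeta_{27}^2x,\, \zeta_{27}^3y,\, \zeta_{27}^6t), \qquad (x,y,t) \mapsto (\zeta_{19}^7x,\, \zeta_{19}y,\, \zeta_{19}^2t), \]
where $\zeta_n$ is a primitive $n$-th root of unity. These multiply the form $dx \wedge dt/y$ by $\zeta_{27}^5$ and $\zeta_{19}^8$. A prime $p \equiv 2,5 \bmod 9$ has order $18$ modulo $27$, and $3$ has order $18$ modulo $19$. By Lemma~\ref{cm}, both surfaces have $\sigma=9$.

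Both fibrations have $j=0$. By Proposition~\ref{jac} and Theorem~\ref{main1}, every $J_\alpha$ with $\alpha \neq 0$ is unirational of Artin invariant $10$.

\subsection{Proof of Theorem~\ref{main2}(ii)}
Let $p=3$. Consider the Weierstra{\ss} models
\begin{equation} \label{weier}
y^2 = x^3+a(t)x+b(t), \qquad \deg a \leq 7, \quad \deg b \leq 10,
\end{equation}
where $a$ and $b$ are viewed as sections of $\CO_{\BP^1}(8)$ and $\CO_{\BP^1}(12)$. They are parametrized by $\BA^{19}$ over $\overline{\BF}_3$. If $\deg a=7$, the generic fiber is an elliptic curve with $j=0$, and the model has an ordinary double point at the origin of the chart at $t=\infty$.

Let $B \subset \BA^{19}$ be the open subset where $\deg a=7$ and there is no other singular point. It contains the point $b_0$ given by \eqref{ex2}. Blowing up the double points gives a smooth projective family of Jacobian elliptic $K3$ surfaces over $B$.

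Let $\pi: J \to \BP^1$ be a member of the family. We bound its height $\mathsf{h}$ from both sides. Since the generic fiber of $\pi$ is supersingular, Frobenius acts by zero on the line bundle $R^1\pi_*\CO_J$, and hence on
\[ H^2(J,\CO_J) = H^1(\BP^1, R^1\pi_*\CO_J). \]
So $\mathsf{h} \geq 2$. On the other hand, the fiber, the zero section, and the exceptional curve are independent in $\NS(J)$. So $\mathsf{h} \leq 9$ whenever $\mathsf{h}$ is finite.

The locus $\mathsf{h} \geq i+1$ is locally defined by one equation inside the locus $\mathsf{h} \geq i$; see \cite[Section 7]{Ar}. The supersingular locus of $B$ is the locus $\mathsf{h} \geq 10$. Hence each of its components has dimension at least
\[ 19-8=11. \]
Let $Z$ be a component through $b_0$. From now on, let $J$ be the geometric generic fiber over $Z$, with coefficients $(a,b)$. The Artin invariant does not increase under specialization, so $\sigma(J) \geq 9$. By Proposition~\ref{jac} we have $\sigma(J)=9$.

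We claim that $\mathrm{mod}(J) \geq 4$. The fibration and its zero section descend to $k_J$. So do the Weierstra{\ss} model and its unique singular point. Hence $J$ also has an equation \eqref{weier} with coefficients $(a',b')$ defined over $k_J$. The isomorphism between the two models respects the singular point, so it is given by a substitution
\[ t \mapsto \lambda t+\nu, \qquad x \mapsto c^2x+q(t), \qquad y \mapsto c^3y, \qquad \deg q \leq 3. \]
These substitutions depend on $7$ parameters. Therefore
\[ 11 \leq \dim Z = \trdeg\big(\BF_3(a,b)/\BF_3\big) \leq \mathrm{mod}(J)+7, \]
which proves the claim.

By Proposition~\ref{moduli}(ii), there is a class $\alpha \neq 0$ with $\mathrm{mod}(J_\alpha) \geq 5$. The fibration on $J_\alpha$ is isotrivial, and $\sigma(J_\alpha)=10$ by Proposition~\ref{jac}. Lemma~\ref{spread} completes the proof. \qed

\end{document}
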